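\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\textwidth=\paperwidth \advance\textwidth by-2in
\calclayout
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Ker{\operatorname{Ker}}
\def\Aut{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{exmp}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted Alexander invariants without the monodromy]
{Twisted Alexander invariants of fibred knots without the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14}
\keywords{Fibred Knots, Twisted Alexander Invariants}

\begin{abstract}
Cha proved that a twisted Alexander module of a fibred knot is torsion
and that its elementary ideal is generated by a monic polynomial.  We
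derive this from the definitions, for arbitrary representations, by
examining the module over the ground ring alone.  The proof uses
neither the monodromy nor a Mayer--Vietoris sequence.  We also give a
short group theoretic proof of Cha's application, the realization of
Seifert matrices by infinitely many non-fibred knots.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

When the exterior of a knot in $S^3$ fibres over the circle, the knot
is said to be \emph{fibred}.  The Alexander polynomial of such a knot
is \emph{monic}, meaning that both of its extreme coefficients are
units.  Cha~\cite{Cha} extended this classical fact to twisted
Alexander invariants over a noetherian unique factorization domain $R$
for which submodules of free modules of finite rank are free of finite
rank.  These rings are exactly the principal ideal domains.

The purpose of this paper is to simplify the proof of his theorem.  We
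prove it in the following form; the terminology is recalled in
Section~\ref{sec:definitions}.

\begin{thm}
\label{thm:main}
Let $R$ be a principal ideal domain, let $N$ be a finite cyclic cover
of the exterior of a fibred knot, and let $\rho$ be a representation
of $\pi_1(N)$ on a free $R$-module of finite rank.  Denote the
associated twisted Alexander module, ideal and polynomial by $A$, $\A$
and~$\Delta$.  Then $A$ is free of finite rank over $R$, and
\begin{enumerate}
\item $A$ is a torsion module over $R[s,s^{-1}]$;
\item $\A$ is generated by $\Delta$;
\item $\Delta$ is monic.
\end{enumerate}
\end{thm}

Theorem~1.1 of~\cite{Cha} is the case in which $\rho$ factors through
a finite quotient of the fundamental group of the branched cover.

Cha's proof works out how the variable $s$ acts on~$A$.  He presents
the groups of $N$ and of the branched cover in terms of the monodromy,
proves an equivariant lifting lemma, lifts a power of the monodromy to
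a finite cover of the fibre, and builds from the lift a cover of $N$
on which the action can be read off.  Goda, Kitano and
Morifuji~\cite{GKM} apply Fox calculus to the monodromy to obtain a
refinement of (3) for Reidemeister torsion.  Friedl and Kim~\cite{FK}
prove (3) for fibred 3-manifolds and all representations over
noetherian unique factorization domains, using torsion and reduction
to fields.  The shortest argument we know that also yields (2) is the
outline given by Friedl and Vidussi~\cite[Lemma~2.1]{FV} for regular
representations of finite groups over~$\Z$.  It starts from the
twisted Mayer--Vietoris sequence of the manifold cut along a fibre.
To carry it out one must set up this sequence, express its maps
through the two push-offs of the fibre, and check that a connecting
map vanishes.

Our point is that the action of $s$ never has to be identified.  Once
$s$ is forgotten, the complex defining $A$ computes the twisted
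homology of a wedge of circles, so $A$ is free of finite rank
over~$R$.  Then $s$ acts by \emph{some} matrix, which is invertible
because $s$ is a unit, and all three conclusions follow.  The complete
proof is in Section~\ref{sec:fibred}.  It needs no monodromy, lifting
lemma, group presentation, long exact sequence or Reidemeister
torsion.

The simplification consists in removing steps, and the steps that
remain are not new.  The change of rings \eqref{eq:rings} is a case of
Shapiro's lemma.  For twisted Alexander modules over a field it is due
to Kirk and Livingston~\cite{KL}, and it has been used to show that
the polynomials of fibred classes are nonzero~\cite{FK,HK}.  The wedge
of circles and the matrix $sI-H$ occur at the end of Cha's proof, and
the view of the Alexander polynomial as a characteristic polynomial is
classical~\cite{Milnor}.  Unlike Cha's argument, ours does not provide
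a method for computing~$\Delta$.

The main application in~\cite{Cha} also has a short proof.

\begin{thm}[{\cite[Theorem~1.2]{Cha}}]
\label{thm:realization}
Every Seifert matrix of a knot whose Alexander polynomial is
nontrivial is a Seifert matrix of infinitely many non-fibred knots.
\end{thm}

In Section~\ref{sec:nonfibred} we tie knots into a band of a Seifert
surface, as Cha does.  To analyse the resulting knots he uses Gordon's
theorem on the homology of branched covers, the Akbulut--Kirby
description of these covers, a twisted Mayer--Vietoris computation and
the uniqueness of the torus decomposition.  We replace all four by one
family of homomorphisms to a finite group, which both obstructs
fibring and distinguishes infinitely many of the knots.  The
underlying principle, that satellites of winding number zero do not
fibre, is classical (see~\cite{HMS}), and homomorphisms to finite
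groups were used as fibring obstructions by Silver and
Williams~\cite{SW}.  For related realization theorems, see
Cochran~\cite{Cochran} and Kalfagianni and Lin~\cite{KalLin}.

\section{Twisted Alexander modules}
\label{sec:definitions}

We follow the conventions of~\cite{Cha}.  Let $R$ be a noetherian
unique factorization domain and put $\Lambda=R[s,s^{-1}]$.  Let $X$ be
a connected finite CW-complex with fundamental group $\pi$, and let
$\epsilon\colon\pi\to\langle s\rangle$ be a surjection onto the
infinite cyclic group, with kernel~$\Gamma$.  Write
$C=C_*(\tilde X;R)$ for the cellular chain complex of the universal
cover, on which $\pi$ acts from the left.  A representation $\rho$ is
a right action of $\pi$ on a free $R$-module $V$ of finite rank.  It
gives an action on $\Lambda\otimes_R V$ by
$(s^k\otimes v)g=s^k\epsilon(g)\otimes vg$, and the \emph{twisted
Alexander module} is the $\Lambda$-module
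$$
A=H_1\bigl((\Lambda\otimes_R V)\otimes_{R[\pi]}C\bigr).
$$
Take any finite presentation of $A$, say with $r$ generators.  The
$r\times r$ minors of its matrix generate the \emph{twisted Alexander
ideal} $\A$, which does not depend on the presentation.  Their
greatest common divisor, defined up to a unit of $\Lambda$, is the
\emph{twisted Alexander polynomial}~$\Delta$.

For an oriented knot $K$, let $E_K$ be the exterior and
$G_K=\pi_1(E_K)$, so that $G_K/G_K'=\langle t\rangle$.  The twisted
invariants of $K$ are obtained by taking for $X$ the $d$-fold cyclic
cover $N$ of $E_K$, and for $\epsilon$ the restriction of the
abelianization, with $s=t^d$.  Whatever $d$ is, we have $\Gamma=G_K'$,
and $\tilde X/\Gamma$ is the infinite cyclic cover of~$E_K$.

\section{Modules of fibred knots}
\label{sec:fibred}

Suppose that $K$ is fibred.  A bundle over $\R$ is trivial, so the
infinite cyclic cover of $E_K$ is the product of $\R$ with a compact
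connected surface with nonempty boundary.  Hence it is homotopy
equivalent to a wedge of finitely many circles, say~$n$.  Nothing else
about fibred knots is used in this paper.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first regard $A$ as an $R$-module.  The chain map
\begin{equation}
\label{eq:rings}
V\otimes_{R[\Gamma]}C\longrightarrow
(\Lambda\otimes_R V)\otimes_{R[\pi]}C,
\qquad v\otimes c\longmapsto(1\otimes v)\otimes c,
\end{equation}
has the inverse $(s^k\otimes v)\otimes c\mapsto vg^{-1}\otimes gc$,
where $g\in\pi$ is any element with $\epsilon(g)=s^k$.  This is well
defined: two choices of $g$ differ by a left factor in $\Gamma$, and
for $h\in\pi$ both $(s^k\otimes v)h\otimes c$ and
$(s^k\otimes v)\otimes hc$ are sent to $vg^{-1}\otimes ghc$.

The left side of \eqref{eq:rings} computes the homology of the
infinite cyclic cover with local coefficients~$V$.  By homotopy
invariance we may use the wedge of $n$ circles instead, whose chain
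complex is $0\to V^n\to V\to0$.  Thus $A$ is isomorphic to an
$R$-submodule of $V^n$, and so it is free of finite rank over~$R$.

Choose an $R$-basis of $A$, with $r$ elements, and let $H$ be the
matrix of multiplication by~$s$.  It is invertible, as $s$ is a unit
of~$\Lambda$.  Let $B=\Lambda^r/(sI-H)\Lambda^r$.  On the standard
generators of $B$ the elements $s^{\pm1}$ act by $H^{\pm1}$, so these
generators span $B$ over~$R$.  The natural $\Lambda$-linear map
$B\to A$ takes them to an $R$-basis, and is therefore an isomorphism.
So $A$ is presented by the square matrix $sI-H$, and $\A$ is generated
by
$$
\Delta=\det(sI-H)=s^r+\dots+(-1)^r\det H .
$$
This polynomial is monic because $\det H$ is a unit, and it
annihilates $A$ by Cramer's rule.  (If $r=0$, then $A=0$ and
$\Delta=1$.)
\end{proof}

The rest of this section is commentary on the proof.

\begin{remark}
Freeness over $R$ is exactly the content of Cha's three conclusions.
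Indeed, suppose that $R$ is a principal ideal domain and that a
finitely generated $\Lambda$-module $A$ satisfies (2) and~(3).  Then
$A$ is a module over $\Lambda/(\Delta)$, so it is finitely generated
over~$R$.  If $k$ is the field of fractions or a residue field of $R$,
then the image of $\Delta$ generates the elementary ideal of
$A\otimes_Rk$.  Hence $\dim_k(A\otimes_Rk)$ is the difference of the
extreme exponents of~$\Delta$.  Since this number does not depend on
$k$, the module $A$ has no $R$-torsion, and is free.
\end{remark}

\begin{remark}
The same argument gives (1) and (3) for any $X$ and $R$ as in
Section~\ref{sec:definitions}, provided that $\Gamma$ is finitely
generated.  If $\Gamma$ has $n$ generators, then \eqref{eq:rings}
identifies $A$ with $H_1(\Gamma;V)$, a subquotient of~$V^n$.  So $A$
has a finite generating set over $R$, on which we may express $s$ and
$s^{-1}$ by matrices $H$ and $H'$ over~$R$.  Including the columns of
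$sI-H$ and $I-sH'$ among the relations of a presentation, we see that
both determinants annihilate $A$ and are divisible by~$\Delta$.  The
first has highest coefficient $1$ and the second has lowest
coefficient $1$, so $\Delta$ is monic.  This recovers the monicness
theorem of Friedl and Kim~\cite{FK} for a 3-manifold that fibres with
connected fibre.
\end{remark}

\begin{exmp}
Let $K$ be the trefoil and $d=2$.  The double branched cover has
fundamental group $\Z_3$; let $V=\Z[\Z_3]$ be its regular
representation.  Here $n=2$ and $\Gamma$ maps onto $\Z_3$, so the
image of $V^2\to V$ is the augmentation ideal, which has rank~$2$.
Therefore $A\cong\Z^4$ and $\Delta$ is monic of degree~$4$.  This
agrees with the value $s^4-s^3-s+1$ computed in~\cite{Cha}.
\end{exmp}

\section{Non-fibred knots with prescribed Seifert matrices}
\label{sec:nonfibred}

We turn to Theorem~\ref{thm:realization}.  Let $\M_K=G_K'/G_K''$ be
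the classical Alexander module of a knot $K$, on which $t$ acts as
conjugation by a meridian~$\mu$.  Then
$G_K/G_K''=\M_K\rtimes\langle\mu\rangle$.  Write a Seifert surface of
$K$ as a disk with bands, and let $\eta_i$ be a small unknotted circle
around the $i$-th band.  We use Seifert's
presentation~\cite[Theorem~6.5 and its proof]{Lickorish}: the classes
of the $\eta_i$ generate $\M_K$, and if $S$ is a Seifert matrix, then
$tS-S^T$ presents~$\M_K$.

Fix a knot $K_0$ with nontrivial Alexander polynomial, and a Seifert
surface $F$ of $K_0$ that realizes the given matrix.

\begin{lem}
\label{lem:finite}
There are a finite group $\Sigma$, a homomorphism
$\phi\colon G_{K_0}\to\Sigma$, a circle $\eta=\eta_i$ and an element
$w\ne1$ of $\Sigma$ such that $y=\phi(\eta)$ satisfies
$ywy^{-1}=w^2$.
\end{lem}

\begin{proof}
Choose a prime $p$ dividing neither extreme coefficient of the
Alexander polynomial.  The reduction of the polynomial modulo $p$ is
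neither zero nor a unit, so $P=\M_{K_0}/p\M_{K_0}$ is finite and
nonzero.  Since the $\eta_i$ generate $P$ as a module, the natural
homomorphism from $G_{K_0}$ to the finite group $Q=P\rtimes\Aut(P)$
sends one of them to an element $y$ of order $\ell\ge2$.

Let $W$ be the group ring of $Q$ with coefficients in
$\Z/(2^\ell-1)$.  Its element $w=\sum_{j=0}^{\ell-1}2^jy^{-j}$ is
nonzero and satisfies $yw=2w$.  Take $\Sigma=W\rtimes Q$, where $Q$
acts on the additive group of $W$ by left multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $J$ be a knot with Seifert matrix
$\left[\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right]$.  For
either orientation of $J$,
$$
\M_J\cong\Z[t,t^{-1}]/(t-2)\oplus\Z[t,t^{-1}]/(2t-1).
$$
For $m\ge1$, let $J_m$ be the connected sum of $m$ copies of~$J$.  Tie
$J_m$, with zero framing, into the band of $F$ encircled by $\eta$,
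and call the boundary of the new surface~$K_m$.  Linking numbers are
preserved, so the Seifert form is unchanged.  The exterior of $K_m$ is
$Y\cup_TE_{J_m}$, where $Y$ is $E_{K_0}$ with an open tubular
neighborhood of $\eta$ removed, and $T$ is the boundary of that
neighborhood.  The meridian $\mu$ of $J_m$ is glued to the longitude
of $\eta$, and the longitude $\lambda$ of $J_m$ to the meridian
of~$\eta$.  We put the basepoint on~$T$.

Conjugation by $y$ makes the cyclic group $\langle w\rangle$ a
$\Z[t,t^{-1}]$-module annihilated by $t-2$.  The module
$\M_{J_m}\cong(\M_J)^m$ has $m$ summands $\Z[t,t^{-1}]/(t-2)$.
Sending the generator of each of them to $1$ or $w$, and killing the
other summands, gives $2^m$ module homomorphisms
$\M_{J_m}\to\langle w\rangle$.  Each of them defines a homomorphism
$$
\psi\colon G_{J_m}\to\M_{J_m}\rtimes\langle\mu\rangle\to\Sigma,
\qquad\psi(\mu)=y.
$$
The element $\psi(\lambda)$ lies in $\langle w\rangle$ and commutes
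with $y$, so it equals its own square and is trivial.  Thus $\psi$
agrees on $\pi_1(T)$ with
$\pi_1(Y)\to G_{K_0}\xrightarrow{\phi}\Sigma$, and by van Kampen's
theorem it extends to~$G_{K_m}$.

It follows that $G_{K_m}$ has at least $2^m$ homomorphisms
to~$\Sigma$.  A finitely generated group has only finitely many, so
the $K_m$ represent infinitely many knot types.

Finally, let $L$ be the image of $G_{J_m}$ in~$G_{K_m}$.  It is not
abelian, because the image of some $\psi$ contains both $y$ and~$w$.
Its abelianization is cyclic, generated by~$\mu$.  Hence $L$ is not a
free group.  On the other hand, $\mu$ misses the Seifert surface of
$K_m$, so $L\subset G_{K_m}'$.  If $K_m$ were fibred, then $G_{K_m}'$
would be the fundamental group of a wedge of circles, and all its
subgroups would be free.  So $K_m$ is not fibred.
\end{proof}

\end{document}
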